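\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\YY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[3d NLS with combined terms]{Dynamics at and above the threshold for the 3$d$ NLS with combined nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
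For the equation $(i\partial_t+\Delta)u=|u|^2u-|u|^4u$ on $\R^3$, a scattering/blowup dichotomy is known for radial $H^1$ data with $E(u)\le E^c(W)$, the energy of the quintic ground state. We prove the scattering half without symmetry. We prove the blowup half for radial data of infinite mass, and for non-radial data with finite variance in two directions. We then cross the threshold: there is an absolute constant $\eps_*>0$ such that every radial $H^1$ solution with $E(u)\le E^c(W)+\eps_*$ scatters, blows up in finite time, or is trapped near the ground states. The scattering and trapping statements need no symmetry. All nine combinations of forward and backward behavior occur, and the dichotomy fails at energies arbitrarily close to $E^c(W)$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases}
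(i\partial_t+\Delta)u=|u|^2u-|u|^4u,\\
u(0)=u_0\in\EE:=\dot H^1(\R^3)\cap L^4(\R^3).
\end{cases}
\end{equation}
The flow preserves the \emph{energy}
\[
E(u)=\int_{\R^3}\big(\tfrac12|\nabla u|^2-\tfrac16|u|^6+\tfrac14|u|^4\big)\,dx,
\]
whose natural domain is $\EE$. It also preserves the \emph{mass} $\frac12\|u\|_{L^2}^2$ when this is finite, that is, when $u_0\in H^1$.

At small scales, \eqref{NLS} is modeled by the quintic NLS
\begin{equation}\label{QNLS}
(i\partial_t+\Delta)w=-|w|^4w,\qquad E^c(w)=\int_{\R^3}\big(\tfrac12|\nabla w|^2-\tfrac16|w|^6\big)\,dx.
\end{equation}
The \emph{ground state} $W(x)=(1+\frac13|x|^2)^{-1/2}$ is a static solution of \eqref{QNLS}. It lies in $\EE$ but not in $L^2$. We write $\WW$ for its orbit under phase rotation, scaling and translation, and we set
\[
\delta(f):=\|\nabla f\|_{L^2}^2-\|\nabla W\|_{L^2}^2,\qquad \eps(f):=\max\{E(f)-E^c(W),0\}.
\]
Note that $\delta$ carries a sign.

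The following result is due to Miao, Xu and Zhao \cite{MXZ} for $E<E^c(W)$, and to Ardila, Murphy and Zheng \cite{AMZ} for $E=E^c(W)$.

\begin{theorem}[Radial $H^1$ dynamics, \cite{MXZ,AMZ}]\label{T:old}
Let $u_0\in H^1$ be radial with $E(u_0)\le E^c(W)$. If $\delta(u_0)<0$, then the solution to \eqref{NLS} is global and scatters in both time directions. If $\delta(u_0)>0$, then it blows up in finite time in both directions.
\end{theorem}

We say that $u$ \emph{scatters} as $t\to\pm\infty$ if $e^{-it\Delta}u(t)$ converges in $H^1$.

The quintic NLS has threshold solutions $W^\pm$ that converge to $W$ \cite{DM}. They have infinite mass, and it is asked in \cite{AMZ} whether \eqref{NLS} also acquires new threshold behaviors in a class larger than $H^1$. Our first theorem shows that it does not for radial data with $\delta>0$. It also removes the radial assumption from the scattering statement. Throughout, $(T_-,T_+)$ denotes the maximal lifespan.

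\begin{theorem}[Threshold dynamics]\label{T:thr}
Let $u_0\in\EE$ satisfy $E(u_0)\le E^c(W)$, and let $u$ be the solution to \eqref{NLS}.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\delta(u_0)<0$, then $u$ is global and $\sup_t\delta(u(t))<0$. If also $u_0\in L^2$, then $u\in L^{10}_{t,x}(\R\times\R^3)$ and $u$ scatters in both directions.
\item If $\delta(u_0)>0$, and either $u_0$ is radial or $(1+|x_1|+|x_2|)u_0\in L^2$, then $T_-$ and $T_+$ are finite.
\item If $\delta(u_0)>0$ and $u_0\in L^2$, then either $T_+<\infty$, or $\limsup_{t\to\infty}\|u(t)\|_{L^q}=\infty$ for every $q>6$. The same holds backward in time.
\end{enumerate}
\end{theorem}

The case $\delta(u_0)=0$ does not occur. Our second theorem goes past the threshold, by an amount that does not depend on the mass.

\begin{theorem}[Dynamics above the threshold]\label{T:above}
There are absolute constants $\eps_*,\delta_*,C_*>0$ with the following property. If $u_0\in\EE$ and $\eps:=\eps(u_0)\le\eps_*$, then exactly one of the following holds.
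\begin{itemize}
\item[\rm(S)] $T_+=\infty$ and $\delta(u(t))\le-\delta_*$ for large $t$. If $u_0\in L^2$, then $u$ scatters as $t\to\infty$.
\item[\rm(T)] $\eps>0$, and $\dist_{\dot H^1}(u(t),\WW)\le C_*\sqrt\eps$ for all $t$ near $T_+$.
\item[\rm(B)] $\limsup_{t\to T_+}\delta(u(t))\ge\delta_*$. If $u_0$ is radial, then $T_+<\infty$.
\end{itemize}
The same trichotomy holds backward in time.
\end{theorem}

In particular, no solution in $\EE$ with $E\le E^c(W)$ converges to $\WW$. Thus $W^\pm$ have no analogues for \eqref{NLS}, with or without symmetry.

\begin{theorem}[Sharpness]\label{T:nine}
Let $0<\eps\le\eps_*$. Each of the nine combinations of {\rm(S), (T), (B)} in the two time directions is realized by some radial $u_0\in C_c^\infty$ with $E(u_0)\le E^c(W)+\eps$.
\end{theorem}

A solution of type (S) backward and (B) forward takes both signs of $\delta$. Hence neither (i) nor (ii) of Theorem~\ref{T:thr} survives any increase of the energy bound. Note also that trapped solutions exist even though $W$ does not solve \eqref{NLS}.

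We now describe the closest earlier work. For \eqref{QNLS}, Kenig and Merle \cite{KM} and Duyckaerts and Merle \cite{DM} treated radial data below and at the threshold. In the region $\delta<0$, the radial assumption was recently removed by Su and Zhao \cite{SZ} (see also \cite{CH}) below the threshold, and by Chen and Wang \cite{CW} at the threshold. These two preprints enter our proofs only through Theorem~\ref{T:quintic}; for radial data, \cite{KM,DM} suffice. In the region $\delta>0$, Ma, Miao, Yang, Zhang and Zheng \cite{MMYZZ} classified the solutions of \eqref{QNLS} with $E^c\le E^c(W)$ that are radial or have finite variance. A four-dimensional analogue of the threshold problem for \eqref{NLS} is treated in \cite{AMMZ}. One-pass theorems and nine-set classifications go back to Nakanishi and Schlag \cite{NS}. The energy-critical NLS results of this kind that we know are radial, and concern \eqref{QNLS} \cite{NR} or a focusing perturbation of it \cite{AIKN}.

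Our results fall short of a complete dichotomy in $\EE$ in two ways. We do not prove scattering for infinite mass; at low frequencies, $\EE$ is supercritical for the cubic term. Nor do we prove finite-time blowup with neither symmetry nor decay. Results of the latter kind have just appeared for pure powers of critical regularity at most $\frac12$ \cite{Yang,Half}, a range that excludes the quintic term.

The proofs are organized as follows. Section~\ref{S:prelim} collects the tools. In Section~\ref{S:mod} we show that the flow near $\WW$ is hyperbolic as long as $|\delta|\ge\sqrt\eps$. The failure of $W$ to lie in $L^2$ makes this argument short.

Section~\ref{S:blow} treats $\delta>0$. For radial data we control the mass on large annuli by the virial identity itself. This idea is due to Merle and Rapha\"el \cite{MR}, and was used for \eqref{QNLS} in \cite{MMYZZ}. Here one scale-invariant lemma gives both blowup and a one-pass theorem. The non-radial statements use directional virial identities \cite{Martel}, anisotropic dilations as in \cite{SZ,CW}, and the argument of \cite{DWZ}.

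In Section~\ref{S:gap} we show that finite-mass solutions scatter if $\delta$ stays below a negative constant. We combine the perturbative approach of \cite{TVZ} with the scheme of \cite{DoM}. The cubic term supplies the positive term in the interaction Morawetz inequality.

Section~\ref{S:return} contains the non-radial one-pass theorem for $\delta<0$. As in \cite{CW}, a solution leaving $\WW$ follows a scattering solution of \eqref{QNLS}. Stability theory cannot finish the argument, since the cubic term is not small on a half-line. We show instead that the emitted radiation, in the sense of \cite{Tao}, persists forever, and that this prevents a return to $\WW$. This step uses no bound on the mass. Section~\ref{S:proofs} assembles the proofs.

\subsection*{Notation}
We write $\|\cdot\|_p$ for the $L^p(\R^3)$ norm, and
\[
K(f)=\|\nabla f\|_2^2,\qquad U(f)=\|f\|_6^6,\qquad A(f)=\|f\|_4^4,\qquad G=K(W).
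\]
Inner products are real. We let $\TT_{\theta,\lambda,y}f=e^{i\theta}\lambda^{1/2}f(\lambda(\cdot-y))$ and $\Lambda=\frac12+x\cdot\nabla$. The operators $P_{\le1}$ and $P_{>1}$ are smooth Littlewood--Paley projections. Along a solution we write $\delta(t)=\delta(u(t))$ and $\eps=\eps(u_0)$. By the symmetry $u(t)\mapsto\bar u(-t)$, it is enough to argue forward in time.

\section{Preliminaries}\label{S:prelim}

\subsection{Variational analysis}
We have $U(W)=G$ and $E^c(W)=G/3$. The sharp Sobolev inequality reads
\begin{equation}\label{Sob}
U(f)\le G^{-2}K(f)^3.
\end{equation}
It follows that
\begin{equation}\label{pos}
K(f)\le G\quad\Longrightarrow\quad E^c(f)\ge\tfrac13K(f)\qtq{and}A(f)\le4E(f).
\end{equation}
If $K(f_n)\to G$ and $\limsup E^c(f_n)\le G/3$, then $f_n$ is an optimizing sequence for \eqref{Sob}. Hence $\dist_{\dot H^1}(f_n,\WW)\to0$; see \cite{Lions,DM}.

For $g=g_1+ig_2$ with $\|g\|_{\dot H^1}\le1$ we have
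\[
E^c(W+g)=E^c(W)+Q(g)+O(\|g\|_{\dot H^1}^3),\qquad Q(g)=\tfrac12K(g)-\tfrac12\int W^4(5g_1^2+g_2^2).
\]
The problem $-\Delta f=\mu W^4f$ in $\dot H^1$ has discrete spectrum $1,5,\frac{35}3,\dots$. The first two eigenspaces are spanned by $W$ and by $\Lambda W,\partial_jW$, respectively \cite{BE}. Thus $Q$ has kernel $\mathcal N=\operatorname{span}_\R\{iW,\Lambda W,\partial_1W,\partial_2W,\partial_3W\}$, and
\begin{equation}\label{coer}
Q(g)\ge\tfrac27K(g)-C(g,W)_{\dot H^1}^2\qtq{whenever}g\perp\mathcal N\text{ in }\dot H^1.
\end{equation}

\subsection{Virial identities}
For a real weight $a\in C_c^\infty$, define
\[
I_a[f]=2\IM\int\bar f\,\nabla a\cdot\nabla f,\qquad
F_a[f]=\int 4a_{jk}\RE\bar f_jf_k-\Delta^2a\,|f|^2-\tfrac43\Delta a\,|f|^6.
\]
Solutions to \eqref{NLS} satisfy
\begin{equation}\label{vir}
\tfrac d{dt}\int a|u|^2=I_a[u],\qquad \tfrac d{dt}I_a[u]=F_a[u]+\int\Delta a\,|u|^4.
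\end{equation}
Elements of $\WW$ are static solutions to \eqref{QNLS}, so $I_a$ and $F_a$ vanish on $\WW$.

Fix a radial $\varphi\ge0$ in $C_c^\infty(\{|x|\le C_0\})$ with $\varphi=|x|^2$ for $|x|\le1$ and $\partial_r^2\varphi\le2$. Then $D^2\varphi\le2\,\mathrm{Id}$. Set
\[
\varphi_R=R^2\varphi(\cdot/R),\qquad V_R(t)=\int\varphi_R|u(t)|^2,\qquad \RR[f]=F_{\varphi_R}[f]-8\big(K(f)-U(f)\big).
\]
Using $\Delta\varphi_R\le6$, and eliminating $U$ with the energy, we obtain
\begin{equation}\label{VR}
V_R''\le-16\delta-6A(u)+48\big(E(u)-E^c(W)\big)+\RR[u].
\end{equation}
The functional $\RR$ is an integral over $\{|x|\ge R\}$ and vanishes on $\WW$. Its gradient term is nonpositive, so
\begin{equation}\label{Rcrude}
\RR[f]\le CR^{-2}\int_{R\le|x|\le C_0R}|f|^2+C\int_{|x|\ge R}|f|^6.
\end{equation}

\subsection{Well-posedness and stability}
For an interval $J$, let
\[
\|u\|_{S(J)}=\|\nabla u\|_{L^\infty_tL^2_x}+\|\nabla u\|_{L^2_tL^6_x},\qquad Y(J)=L^8_tL^4_x,\qquad N(J)=L^2_tL^{6/5}_x+L^{8/5}_tL^{4/3}_x.
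\]
The $S$-norm controls $\nabla u$ in $L_t^{8/3}L_x^4$, and $u$ in $L^{10}_{t,x}$, $L_t^{16}L_x^8$ and $L_t^8L_x^{12}$. The Strichartz estimates \cite{KT} bound it by the $\dot H^1$-norm of the data plus the $N$-norm of the gradient of the forcing. H\"older's inequality gives
\begin{equation}\label{nl}
\begin{gathered}
\|\nabla(|u|^4u)\|_N\lesssim\|u\|_{L^{10}_{t,x}}^4\|\nabla u\|_{L^{10}_tL^{30/13}_x},\\
\|\nabla(|u|^2u)\|_N\lesssim\min\big\{|J|^{1/2}\|u\|_S^2,\ \|u\|_Y^2\big\}\|u\|_S,
\end{gathered}
\end{equation}
with corresponding bounds for differences.

\begin{proposition}[Local well-posedness]\label{P:lwp}
Each $u_0\in\EE$ generates a unique maximal solution $u\in C_t\EE$ with finite $S$-norm on compact intervals, and $u$ depends continuously on $u_0$. We have $u-u_0\in C_tH^1\cap C^1_tH^{-1}$. The energy is conserved, and \eqref{vir} holds. If $T_+<\infty$, then $\|u\|_{S([0,T_+))}=\infty$.
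\end{proposition}

\begin{proof}
By \eqref{nl}, the usual contraction argument \cite{KM,TVZ} gives well-posedness in $\dot H^1$ and the blowup criterion. Next, $\|(e^{it\Delta}-1)f\|_2\lesssim|t|^{1/2}\|\nabla f\|_2$, and the nonlinearity belongs to $C_t(L^2+L^{6/5})$. By Strichartz, $u-u_0$ lies in $C_tL^2$ and depends continuously on $u_0$ there. Since $H^1\subset L^4$, the flow is continuous in $\EE$. The identities extend from $H^1$ by density.
\end{proof}

The next lemma is the standard consequence of \eqref{nl}, obtained by dividing $J$ into intervals on which $w$ is small; cf.\ \cite[Theorem 2.14]{KM}.

\begin{lemma}[Stability]\label{L:stab}
Let $w$ solve \eqref{QNLS} on $J\ni t_0$, with $K(w(t_0))\le2G$ and $\|w\|_{L^{10}_{t,x}(J)}\le L$. Then $\|w\|_{S(J)}\le C_L$. Suppose $v$ is locally in $S$ and solves $(i\partial_t+\Delta)v+|v|^4v=e$ on $J$. Then
\[
\|v-w\|_{S(J)}\le C_L\big(\|v(t_0)-w(t_0)\|_{\dot H^1}+\|\nabla e\|_{N(J)}\big),
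\]
provided the quantity in parentheses is small in terms of $L$.
\end{lemma}

If $u$ solves \eqref{NLS}, then $v(s)=\TT_{\theta,\lambda,y}^{-1}u(t_0+\lambda^{-2}s)$ solves
\begin{equation}\label{NLSmu}
(i\partial_s+\Delta)v=\mu|v|^2v-|v|^4v,\qquad\mu=\lambda^{-1},
\end{equation}
and $A(u)=\mu A(v)$. Let $J\ni0$ be compact and let $w$ be as in Lemma~\ref{L:stab}. By \eqref{nl} and a continuity argument, $v$ exists on $J$ and
\begin{equation}\label{approx}
\|v-w\|_{S(J)}\le C_{L,|J|}\big(\mu+\|v(0)-w(0)\|_{\dot H^1}\big),
\end{equation}
provided the quantity in parentheses is small in terms of $L$ and $|J|$.

\subsection{Concentration-compactness for the quintic NLS}
We use the following combination of \cite[Theorem 1.1]{SZ} and \cite[Theorem 1.1]{CW}. Recall that, for \eqref{QNLS}, scattering in $\dot H^1$ in one direction is equivalent to a finite $L^{10}_{t,x}$-norm on the corresponding half-line.

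\begin{theorem}[\cite{SZ,CW}]\label{T:quintic}
Let $w$ solve \eqref{QNLS} with $K(w(0))<G$ and $E^c(w)\le E^c(W)$. Then $w$ is global and $K(w(t))<G$ for all $t$. It scatters in $\dot H^1$ in at least one time direction, and in both if $E^c(w)<E^c(W)$.
\end{theorem}

\begin{lemma}\label{L:cc}
Let $\eta>0$, and let $w_n$ be maximal solutions to \eqref{QNLS} with $K(w_n(0))\le G-\eta$ and $\limsup E^c(w_n)\le E^c(W)$. Suppose that the $L^{10}_{t,x}$-norms of $w_n$ over negative times tend to infinity. Then, along a subsequence:
\begin{enumerate}[label=\rm(\roman*)]
\item the $w_n$ are forward global and bounded in $L^{10}_{t,x}([0,\infty)\times\R^3)$;
\item if $\liminf U(w_n(0))>0$, there are symmetries $\TT_n$ with $\TT_n^{-1}w_n(0)\to w(0)$ in $\dot H^1$, where $w$ is a global solution to \eqref{QNLS} that scatters forward, with $E^c(w)=E^c(W)$ and $K(w(t))<G$ for all $t$.
\end{enumerate}
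\end{lemma}

\begin{proof}
Apply the profile decomposition of \cite{Ker} to $w_n(0)$. The quantities $K$ and $E^c$ decouple. By \eqref{pos}, the energy of each profile and of the remainder controls its kinetic energy. In particular, every nonlinear profile satisfies the hypotheses of Theorem~\ref{T:quintic} at some time.

If all the nonlinear profiles had energy less than $E^c(W)$, they would all lie in $L^{10}_{t,x}(\R\times\R^3)$. Their superposition would then approximate $w_n$, and $w_n$ would be bounded in that space (see \cite{Ker}, \cite[Section 4]{KM} and \cite[Section 3]{KV}). Hence one nonlinear profile $w$ has energy $E^c(W)$, there are no others, and the remainder tends to zero in $\dot H^1$. That is,
\[
\|w_n(0)-\TT_nw(\tau_n)\|_{\dot H^1}\to0,
\]
where either $\tau_n\equiv0$, or $\tau_n\to\pm\infty$ and $w$ scatters as $t\to\pm\infty$.

By stability, $\|w\|_{L^{10}_{t,x}((-\infty,\tau_n])}$ is not bounded. So $w$ does not scatter backward, and $\tau_n\not\to-\infty$. By Theorem~\ref{T:quintic}, $w$ scatters forward, and stability gives (i). If $\tau_n\to\infty$, then $U(w_n(0))\to0$. This gives (ii).
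\end{proof}

\begin{corollary}\label{C:unif}
For each $\eta>0$ there are $\eps_\eta,L_\eta>0$ such that $\|w\|_{L^{10}_{t,x}(J)}\le L_\eta$ whenever $w$ solves \eqref{QNLS} on $J$ with $E^c(w)\le E^c(W)+\eps_\eta$ and $\sup_JK(w)\le G-\eta$.
\end{corollary}

\begin{proof}
Otherwise, take counterexamples on compact intervals with $\eps_\eta=1/n$ and norm at least $n$. Translate time so that $t=0$ divides the norm equally. This contradicts Lemma~\ref{L:cc}(i).
\end{proof}

\section{Modulation analysis}\label{S:mod}
The small absolute constant $\delta_0\le\frac1{48}$ is fixed in this section. From now on, all solutions to \eqref{NLS} satisfy $\eps\le\delta_0^2$.

\begin{lemma}\label{L:dec}
If $f\in\EE$, $|\delta(f)|\le\delta_0$ and $\eps(f)\le\delta_0^2$, then $f=\TT_{\theta,\lambda,y}(W+g)$, where $g\perp\mathcal N$ in $\dot H^1$ and
\begin{equation}\label{dec}
\|g\|_{\dot H^1}^2+A(f)+\lambda^{-1}\lesssim\delta(f)^2+\eps(f).
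\end{equation}
If $f$ is radial, then $y=0$.
\end{lemma}

\begin{proof}
For small $\delta_0$, the function $f$ is close to $\WW$. The implicit function theorem gives a decomposition with $g\perp\mathcal N$ small, and it is the only such decomposition. Uniqueness forces $y=0$ for radial $f$.

Put $\alpha=(g,W)_{\dot H^1}$, so that
\begin{equation}\label{alpha}
\delta(f)=2\alpha+\|g\|_{\dot H^1}^2.
\end{equation}
Expanding the energy and using \eqref{coer}, we get
\[
\tfrac27\|g\|_{\dot H^1}^2+\tfrac14A(f)\le\eps(f)+C\alpha^2+C\|g\|_{\dot H^1}^3.
\]
With \eqref{alpha}, this bounds the first two terms in \eqref{dec}. Finally, $A(f)\ge\lambda^{-1}\|W+g\|_{L^4(|x|\le1)}^4\gtrsim\lambda^{-1}$.
\end{proof}

Since $\lambda^{-1}>0$, the lemma shows that $\delta(f)$ and $\eps(f)$ never vanish together. In particular, $\delta(t)$ keeps a strict sign when $E(u)\le E^c(W)$.

Call a time interval \emph{hyperbolic} if $\sqrt\eps\le|\delta(t)|\le\delta_0$ on it. On such an interval $\delta$ has a constant sign, and Lemma~\ref{L:dec} defines $\theta,\lambda,y,g,\alpha$ as functions of $t$. By \eqref{dec} and \eqref{alpha},
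\begin{equation}\label{hyp0}
\|g\|_{\dot H^1}\sim|\alpha|\sim|\delta|,\qquad\lambda^{-1}\lesssim\delta^2.
\end{equation}

\begin{proposition}\label{P:hyp}
If $\delta_0$ is small enough, then the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item On a hyperbolic interval, $|\alpha'|+|\lambda'/\lambda|\lesssim\lambda^2|\delta|$.
\item If $[t_1,t_2]$ is hyperbolic, then $\lambda(t)\sim\lambda(t_1)$ on it, and for an absolute constant $C_1\ge1$,
\[
\sup_{[t_1,t_2]}|\delta|+\int_{t_1}^{t_2}\lambda^2|\delta|\,dt\le C_1\big(|\delta(t_1)|+|\delta(t_2)|\big).
\]
\item No interval $[t_1,T_+)$ is hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
The orthogonality conditions say that $v=W+g$ is $L^2$-orthogonal to $iW^5$, $W^4\Lambda W$ and $W^4\partial_jW$. These functions are smooth and decay at least like $|x|^{-5}$. Hence the parameters are $C^1$, by Proposition~\ref{P:lwp} and the implicit function theorem. With $ds=\lambda^2dt$,
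\begin{equation}\label{veq}
v_s=i\big(\Delta v+|v|^4v-\lambda^{-1}|v|^2v\big)-i\theta_sv-\tfrac{\lambda_s}\lambda\Lambda v+\lambda y_s\cdot\nabla v
\end{equation}
in the sense of distributions.

Pair \eqref{veq} with the five functions above. Since $\Delta W+W^5=0$, the first term contributes $O(\|g\|_{\dot H^1}+\lambda^{-1})=O(|\delta|)$. The remaining terms produce the Gram matrix of the basis of $\mathcal N$, up to signs and an error $O(|\delta|)$. Therefore
\[
|\theta_s|+|\lambda_s/\lambda|+\lambda|y_s|\lesssim|\delta|.
\]
Pairing with $W^5$ then gives $|\alpha_s|\lesssim|\delta|$, which proves (i).

For (ii), note that $W\notin L^2$ lets us find real $Z\in C_c^\infty$ with $\int ZW=0$ and $\|Z-W\|_{\dot H^1}$ as small as we please. Indeed, take $Z=\chi(\cdot/R)(W-c_R)$ with a standard cutoff $\chi$. The condition $\int ZW=0$ gives $c_R\sim R^{-1}$, and then $\|Z-W\|_{\dot H^1}\lesssim R^{-1/2}$.

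Set $\beta=\IM\int vZ$, so that $|\beta|\lesssim_Z|\delta|$. As $W$ is real and $\int ZW=0$, the last three terms of \eqref{veq} contribute $O_Z(\delta^2)$ to $\beta_s$. So does the cubic term. Since $(\Delta+5W^4)W=4W^5$, we obtain
\[
\beta_s=\int Z(\Delta+5W^4)g_1+O_Z(\delta^2)=4\alpha+O\big(\|Z-W\|_{\dot H^1}|\delta|\big)+O_Z(\delta^2).
\]
Choose $Z$ first and then $\delta_0$. By \eqref{alpha}, we get $\operatorname{sgn}(\delta)\beta_s\ge|\delta|$. Integrating gives the bound on $\int\lambda^2|\delta|\,dt$. The rest of (ii) follows from (i) and \eqref{hyp0}.

Suppose that $[t_1,T_+)$ is hyperbolic. Then $\lambda\sim\lambda(t_1)$ there, so $|\delta|\gtrsim\lambda(t_1)^{-1/2}$ by \eqref{hyp0}. The integral bound in (ii) forces $T_+<\infty$. On the other hand, \eqref{approx} with $w=W$ and $J=[0,1]$ shows that $T_+-t\ge\lambda(t)^{-2}$ for all $t\ge t_1$, if $\delta_0$ is small. This is impossible as $t\to T_+$.
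\end{proof}

\begin{corollary}[Ejection]\label{C:eject}
Suppose that $|\delta|\le\delta_0$ on $[t_0,t_1]$ and that $|\delta(t_1)|>2C_1\sigma$, where $\sigma=\max\{|\delta(t_0)|,\sqrt\eps\}$. Then there is $t_2\ge t_1$ with $|\delta(t_2)|=\delta_0$ such that $\delta$ does not vanish on $[t_1,t_2]$.
\end{corollary}

\begin{proof}
Let $t_0'$ be the last time in $[t_0,t_1]$ at which $|\delta|=\sigma$. By Proposition~\ref{P:hyp}(iii), there is a first time $t_2\ge t_1$ with $|\delta(t_2)|\in\{\sigma,\delta_0\}$. The value $\sigma$ is excluded by Proposition~\ref{P:hyp}(ii) on $[t_0',t_2]$.
\end{proof}

\section{Blowup}\label{S:blow}

\subsection{Radial solutions}
In this subsection $u$ is radial. Fix a radial $\chi\ge0$ in $C_c^\infty(\R^3\setminus\{0\})$ with $\chi=1$ on $\{1\le|x|\le2\}$, and define
\[
m_r=\int\chi(x/r)|u|^2,\qquad q_R=\sup_{r\ge R}r^{-2}m_r,\qquad D=\delta+A(u)+\big(E^c(W)-E(u)\big)_+.
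\]
By Hardy's inequality, $q_R^{1/2}$ is a continuous seminorm of $u$ on $\dot H^1$.

\begin{lemma}\label{L:rad1}
There is an absolute constant $q_0>0$ such that, at any time when $\delta\ge\sqrt\eps$,
\begin{enumerate}[label=\rm(\roman*)]
\item $|m_r''|\lesssim r^{-2}D$ for all $r>0$;
\item $V_R''\le-D$ for every $R$ with $q_R\le q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $\delta\le\delta_0$, write $u=W_*+\tilde g$. Here $W_*\in\WW$ is centered at the origin and has scale parameter $\lambda$, and $\|\tilde g\|_{\dot H^1}\lesssim\delta$.

(i) Use \eqref{vir} with $a=\chi(\cdot/r)$. The quartic term is $O(r^{-2}A)$. If $\delta\ge\delta_0$, then $|F_a[u]|\lesssim r^{-2}(K+U)\lesssim r^{-2}D$, because $U=3K+\frac32A-6E$. If $\delta\le\delta_0$, then $|F_a[u]|=|F_a[u]-F_a[W_*]|\lesssim r^{-2}\delta$ by Hardy and Sobolev.

(ii) We have $48\eps\le48\delta_0\delta\le\delta$. By \eqref{VR}, it suffices to prove $\RR[u]\le8\delta$.

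On $\Omega_r=\{r\le|x|\le2r\}$, the one-dimensional Sobolev inequality gives
\[
\|u\|_{L^\infty(\Omega_r)}^4\lesssim r^{-4}\|u\|_{L^2(\Omega_r)}^2\int_{\Omega_r}\big(|\nabla u|^2+|x|^{-2}|u|^2\big).
\]
Multiply by $\|u\|^2_{L^2(\Omega_r)}$ and sum over $r=2^kR$, $k\ge0$. This yields $\int_{|x|\ge R}|u|^6\lesssim q_R^2K(u)$. Thus \eqref{Rcrude} gives
\begin{equation}\label{R1}
\RR[u]\le Cq_R+Cq_R^2(G+\delta).
\end{equation}

Now let $\delta\le\delta_0$. On $\{|x|\ge R\}$, the norms $\|\nabla W_*\|_2$, $\||x|^{-1}W_*\|_2$ and $\|W_*\|_6$ are all $O(\rho)$, where $\rho^2=\min\{1,(\lambda R)^{-1}\}$. Taking $r=\max\{R,\lambda^{-1}\}$ in the definition of $q_R$ shows that $\rho\lesssim q_R^{1/2}+\delta$. Hence
\begin{equation}\label{R2}
|\RR[u]|=|\RR[u]-\RR[W_*]|\lesssim\delta(\delta+\rho)\lesssim\delta\big(\delta+q_R^{1/2}\big).
\end{equation}
Fix a small absolute $\delta'\le\delta_0$, and then $q_0$ small in terms of $\delta'$. Use \eqref{R2} if $\delta\le\delta'$, and \eqref{R1} otherwise.
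\end{proof}

\begin{lemma}\label{L:rad2}
There is an absolute constant $\kappa_0>0$ with the following property. Let $0<\nu\le1$, and suppose $\delta\ge\nu\ge\sqrt\eps$ on $[t_0,t_2]$. Suppose that for some $R>0$, at time $t_0$,
\[
\kappa:=R^{-4}V_R+q_R+\nu^{-1/2}\Big(R^{-2}|V_R'|+\sup_{r\ge R}|m_r'|\Big)\le\kappa_0.
\]
Then $t_2-t_0<\nu^{-1/2}R^2$, and $V_R''\le-\delta$ on $[t_0,t_2]$.
\end{lemma}

\begin{proof}
Let $t\le t_*:=\min\{t_2,t_0+\nu^{-1/2}R^2\}$ be such that $q_R\le q_0$ on $[t_0,t]$. Since $V_R(t)\ge0$, Taylor's formula and Lemma~\ref{L:rad1}(ii) give
\begin{equation}\label{taylor}
\int_{t_0}^t(t-s)D(s)\,ds\le V_R(t_0)+(t-t_0)|V_R'(t_0)|\le\kappa R^4.
\end{equation}
For $r\ge R$, Taylor's formula and Lemma~\ref{L:rad1}(i) then give
\[
r^{-2}m_r(t)\le\kappa+Cr^{-4}\kappa R^4\le\tfrac12q_0,
\]
if $\kappa_0$ is small. By continuity, $q_R\le q_0$ and \eqref{taylor} hold up to $t_*$. As $D\ge\nu$, we get $\frac12\nu(t_*-t_0)^2\le\kappa R^4$. If $\kappa_0<\frac12$, this implies $t_*-t_0<\nu^{-1/2}R^2$, and so $t_*=t_2$.
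\end{proof}

\begin{proposition}\label{P:blow}
If $u$ is radial, $0<\nu\le1$, and $\delta\ge\nu\ge\sqrt\eps$ on $[t_0,T_+)$, then $T_+<\infty$.
\end{proposition}

\begin{proof}
By Hardy's inequality and dominated convergence, $R^{-1}\|u(t_0)\|_{L^2(|x|\le R)}\to0$ as $R\to\infty$. Hence $\kappa\to0$, and Lemma~\ref{L:rad2} applies for large $R$.
\end{proof}

\begin{proposition}[One pass, $\delta>0$]\label{P:up}
The following holds for every sufficiently small $\delta_1>0$. If $u$ is radial and $\eps\le\delta_1^2$, then there are no times $t_0<t_1<t_2$ with $|\delta(t_0)|,|\delta(t_2)|\le\delta_1$ and $\delta(t_1)\ge\delta_0$.
\end{proposition}

\begin{proof}
Suppose there are such times. We may assume that $\delta(t_0)=\delta(t_2)=\delta_1$, that $\delta\ge\delta_1$ in between, and that $t_1$ is the first time after $t_0$ with $\delta=\delta_0$.

Let $R=L/\lambda(t_0)$. At time $t_0$, Lemma~\ref{L:dec} and $W\lesssim|x|^{-1}$ give $R^{-4}V_R+q_R\lesssim L^{-1}+\delta_1^2$. Since $I_a$ vanishes on $\WW$, Hardy's inequality gives
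\[
R^{-2}|V_R'|+\sup_{r\ge R}|m_r'|\lesssim\delta_1\qtq{at both}t_0\text{ and }t_2.
\]
With $\nu=\delta_1$, we thus have $\kappa\lesssim L^{-1}+\delta_1^{1/2}$. Fix a large absolute constant $L$. For small $\delta_1$, Lemma~\ref{L:rad2} yields
\[
\int_{t_0}^{t_2}\delta\,dt\le V_R'(t_0)-V_R'(t_2)\lesssim R^2\delta_1.
\]
The interval $[t_0,t_1]$ is hyperbolic, so Proposition~\ref{P:hyp} gives
\[
\delta_0\lesssim|\alpha(t_1)-\alpha(t_0)|\lesssim\lambda(t_0)^2\int_{t_0}^{t_1}\delta\,dt\lesssim L^2\delta_1.
\]
This fails for small $\delta_1$.
\end{proof}

\subsection{Non-radial solutions}
In this subsection $u_0\in H^1$, $E(u_0)\le E^c(W)$ and $\delta(u_0)>0$. Thus $\delta(t)>0$ and $E^c(u(t))<G/3$ for all $t$. Constants may depend on $u$.

\begin{proposition}\label{P:var}
If $(|x_1|+|x_2|)u_0\in L^2$, then $T_+<\infty$.
\end{proposition}

\begin{proof}
Write $K_j=\|\partial_ju\|_2^2$ and $z_j=\frac3{2G}(K-K_j)$. Rescaling each variable in \eqref{Sob} gives
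\[
U\le27G^{-2}K_1K_2K_3\le3K_jz_j^2.
\]
Therefore
\begin{equation}\label{aniso}
\tfrac G3>E^c(u)=\tfrac12K_j+\tfrac G3z_j-\tfrac16U\ge\tfrac12K_j(1-z_j^2)+\tfrac G3z_j.
\end{equation}
This excludes $z_j=1$. If $z_j<1$, it gives $K<\frac{2G}3\big(\frac1{1+z_j}+z_j\big)\le G$, contrary to $\delta>0$. Hence $z_j>1$.

By \eqref{aniso}, we now have $U>3K_1$, and so $K_2K_3>G^2/9$. Together with $K_2+K_3=\frac{2G}3z_1$, this gives $(K_2-K_3)^2\le\frac49G^2(z_1^2-1)$. The same holds with the indices $1$ and $2$ exchanged. If $\gamma:=(z_1-1)+(z_2-1)\le1$, it follows that $K_j=G/3+O(\sqrt\gamma)$ for all $j$. In every case, $\gamma\gtrsim\min\{1,\delta^2\}$.

The function $V=\int(x_1^2+x_2^2)|u|^2$ is finite, and \eqref{vir} applies to it, as in \cite{Martel}. Thus
\[
V''=\sum_{j=1}^2\big(16E-8(K-K_j)-2A\big)\le-\tfrac{16}3G\gamma\le-c\min\{1,\delta^2\}.
\]
Suppose $T_+=\infty$. By concavity, $V(t)\lesssim1+t$.

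When $\delta\le\delta_0$, write $u=W_*+\tilde g$ as in Lemma~\ref{L:dec}. The equation for $W_*$ gives $|\xi|^2|\widehat{W_*}(\xi)|\lesssim\|W_*\|_5^5\lesssim\lambda^{-1/2}\lesssim\delta$. Hence $\|P_{>1}u\|_2+\|\nabla P_{\le1}u\|_2\lesssim\delta$. By the uncertainty principle,
\[
\|u_0\|_2^2\lesssim\|x_1P_{\le1}u\|_2\|\partial_1P_{\le1}u\|_2+\delta^2\lesssim(1+t)^{1/2}\delta.
\]
It follows that $V''\le-c(1+t)^{-1}$ for all $t\ge0$. Then $V'\to-\infty$, which contradicts $V\ge0$.
\end{proof}

\begin{proposition}\label{P:grow}
If $T_+=\infty$ and $q>6$, then $\limsup_{t\to\infty}\|u(t)\|_q=\infty$.
\end{proposition}

\begin{proof}
Otherwise, after a time translation, $u$ is bounded in $L^2\cap L^q$ for $t\ge0$. By conservation of energy, it is bounded in $H^1$. When $\delta\le\delta_0$, H\"older's inequality on the ball $\{|x-y|\le\lambda^{-1}\}$ gives
\[
\|u\|_q\gtrsim\lambda^{\frac12-\frac3q}\gtrsim\delta^{-(1-\frac6q)}.
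\]
Hence $\nu:=\inf_{t\ge0}\delta(t)>0$.

We conclude as in \cite{DWZ}. The continuity equation shows that, for $0\le t\le\sigma R$, the mass in $\{|x|\ge R\}$ is at most $C\sigma+o(1)$ as $R\to\infty$. Interpolating with $L^q$, and using \eqref{VR} and \eqref{Rcrude}, we get $V_R''\le-\nu$ on $[0,\sigma R]$ for a fixed small $\sigma$ and all large $R$. Since $V_R(0)=o(R^2)$ and $V_R'(0)=o(R)$, we obtain $V_R(\sigma R)<0$ for large $R$, which is absurd.
\end{proof}

\section{Scattering under a kinetic gap}\label{S:gap}

\begin{proposition}\label{P:gap}
Let $\eta>0$, and let $\eps_\eta$ be as in Corollary~\ref{C:unif}. Suppose that $u$ solves \eqref{NLS} with $\eps\le\eps_\eta$, and that $\delta\le-2\eta$ on $[t_0,T_+)$. Then $T_+=\infty$. If $u_0\in L^2$, then $\|u\|_{S([t_0,\infty))}<\infty$ and $u$ scatters forward.
\end{proposition}

We assume these hypotheses throughout the section.

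\begin{lemma}\label{L:pert}
There are $\gamma,B>0$, depending only on $\eta$, such that $\|u\|_{S(J)}\le B$ for every compact interval $J\subset[t_0,T_+)$ with $\|u\|_{Y(J)}\le\gamma$.
\end{lemma}

\begin{proof}
Let $J=[t_1,t_2]$, and let $w$ solve \eqref{QNLS} with $w(t_1)=u(t_1)$. Then $E^c(w)\le E(u)$. Put $L=L_\eta$ and $B=C_L+\sqrt G+1$.

Suppose that on $[t_1,t)\subset J$ the solution $w$ exists, $K(w)\le G-\eta$, and $\|u\|_S\le2B$. This is true for $t$ close to $t_1$. By Corollary~\ref{C:unif}, $\|w\|_{L^{10}_{t,x}}\le L$ on $[t_1,t)$, so $w$ extends past $t$. By \eqref{nl} and Lemma~\ref{L:stab}, $\|u-w\|_S\lesssim C_L\gamma^2B$. For small $\gamma$, this gives $K(w)\le G-\frac32\eta$ and $\|u\|_S\le B$. A continuity argument completes the proof.
\end{proof}

By \eqref{pos}, $\|u\|_{Y(J)}\lesssim|J|^{1/8}$. Lemma~\ref{L:pert} and Proposition~\ref{P:lwp} therefore give $T_+=\infty$. From now on $u_0\in L^2$, so that $u$ is bounded in $H^1$ on $[t_0,\infty)$. Constants may depend on $u$.

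\begin{lemma}[Interaction Morawetz estimate]\label{L:mor}
We have
\[
\lim_{T\to\infty}\frac1T\int_{t_0}^T\|u(t)\|_4^{24}\,dt=0.
\]
\end{lemma}

\begin{proof}
Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<\sigma<1$, let $\phi(r)=\zeta(\sigma\log r)^2$. Let $k$ be a radial function with $k''=\phi$ and $k'(0)=0$. Then $\nabla k$ is bounded, and $D^2k$ has eigenvalues $\phi$ and $k'/r$. Since $0\le-r\phi'\lesssim\sigma$, we have $0\le k'/r-\phi\lesssim\sigma$. As $\phi=1$ for $r\le1$, it follows that
\[
D^2k\ge\phi\,\mathrm{Id},\qquad0\le\Delta k-3\phi\lesssim\sigma,\qquad|\nabla\Delta k|+|\nabla\phi^{1/2}|\lesssim\sigma.
\]

Let $\rho=|u|^2$ and $p=\IM(\bar u\nabla u)$. The quantity
\[
\mathcal M=2\iint\rho(y)\,\nabla k(x-y)\cdot p(x)\,dx\,dy
\]
is bounded in time. The interaction Morawetz identity \cite{CKSTT} reads
\begin{align*}
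\mathcal M'={}&\iint\rho(y)\Big[\nabla\Delta k(x-y)\cdot\nabla\rho(x)+\Delta k(x-y)\big(|u|^4-\tfrac43|u|^6\big)(x)\Big]\\
&+4\iint k_{jl}(x-y)\Big[\rho(y)\RE(\bar u_ju_l)(x)-p_j(y)p_l(x)\Big].
\end{align*}
On $\{u\ne0\}$ we have $\RE(\bar u_ju_l)=\partial_j|u|\,\partial_l|u|+\rho v_jv_l$, where $v=p/\rho$. After symmetrizing in $x$ and $y$, the terms containing $v$ combine to
\[
2\iint\rho(x)\rho(y)\,k_{jl}(x-y)\,\big(v(x)-v(y)\big)_j\big(v(x)-v(y)\big)_l\ge0.
\]
Next, fix $y$ and write $\phi=\phi(|x-y|)$. Using \eqref{Sob} and $K(u)\le G$,
\[
\int\phi|u|^6\le\|u\|_6^4\,\|\phi^{1/2}u\|_6^2\le\big\|\nabla(\phi^{1/2}|u|)\big\|_2^2\le\int\phi\,\big|\nabla|u|\big|^2+C\sigma.
\]
Altogether,
\[
\mathcal M'\ge3\mathcal I-C\sigma,\qquad\mathcal I(t):=\iint_{|x-y|\le1}|u(t,y)|^2|u(t,x)|^4,
\]
with $C$ independent of $\sigma$. Integrate over $[t_0,T]$ and divide by $T$. Letting $T\to\infty$ and then $\sigma\to0$, we see that the time averages of $\mathcal I$ tend to zero.

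Finally, tile $\R^3$ by cubes $\Box$ of diameter $1$. Then $\sup_\Box\|u\|_{L^2(\Box)}^6\lesssim\mathcal I$, and
\[
\|u\|_4^4\lesssim\sum_\Box\|u\|_{L^2(\Box)}\|u\|_{H^1(\Box)}^3\lesssim\mathcal I^{1/6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:gap}]
Let $f(u)=|u|^2u-|u|^4u$. The dispersive estimate and the Hardy--Littlewood--Sobolev inequality give, for any interval $J$,
\begin{equation}\label{HLS}
\Big\|\int_J\big\|e^{i(t-s)\Delta}f(u(s))\big\|_4\,ds\Big\|_{L^8_t(\R)}\le C_2\big(\|u\|_{Y(J)}^2+\|u\|_{L^{16}_tL^8_x(J)}^4\big)\|u\|_{Y(J)}.
\end{equation}
Decrease $\gamma$ so that $C_2\gamma^2\le\frac14$.

\textbf{Step 1.} We show that $\nu(T):=\|e^{i(t-T)\Delta}u(T)\|_{Y([T,\infty))}$ takes arbitrarily small values. Given $\ell>0$, Lemma~\ref{L:mor} provides $T=T_n\to\infty$ with $\|u\|_{Y([T-\ell,T])}\to0$. Write
\[
e^{i(t-T)\Delta}u(T)=e^{i(t-t_0)\Delta}u(t_0)-i\Big(\int_{t_0}^{T-\ell}+\int_{T-\ell}^T\Big)e^{i(t-s)\Delta}f(u(s))\,ds.
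\]
The first term tends to zero in $Y([T,\infty))$, by Strichartz. So does the integral over $[T-\ell,T]$, by \eqref{HLS} and Lemma~\ref{L:pert}.

The integral over $[t_0,T-\ell]$ is a difference of two free waves, so it is bounded in $L^2_x$. Since $f(u)$ is bounded in $L^1_x$, this integral is also $O((t-T+\ell)^{-1/2})$ in $L^\infty_x$. Its $Y([T,\infty))$-norm is thus $O(\ell^{-1/8})$. As $\ell$ is arbitrary, the claim follows.

\textbf{Step 2.} Suppose $\|u\|_{Y([T,T'])}\le\gamma$. By Lemma~\ref{L:pert}, we may divide $[T,T']$ into consecutive intervals $J_1,\dots,J_n$, with $n\le n_0(B)$, on each of which $C_2\|u\|_{L^{16}_tL^8_x}^4\le\frac14$. By Duhamel's formula and \eqref{HLS}, the numbers $y_j=\|u\|_{Y(J_j)}$ satisfy
\[
y_j\le\nu(T)+\tfrac12\sum_{l\le j}y_l.
\]
Hence $y_j\le2^j\nu(T)$, and $\|u\|_{Y([T,T'])}\le2^{n_0+1}\nu(T)$. Choose $T$ so that this is at most $\gamma/2$. By continuity, $\|u\|_{Y([T,\infty))}\le\gamma$, and therefore $\|u\|_{S([T,\infty))}\le B$.

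By \eqref{nl}, $\nabla f(u)\in N([T,\infty))$. Moreover,
\[
\|f(u)\|_N\lesssim\|u\|_Y^2\|u\|_{L^{8/3}_tL^4_x}+\|u\|_{L^8_tL^{12}_x}^4\|u\|_{L^\infty_tL^2_x}.
\]
On a half-line where $\|u\|_Y$ is small, Strichartz now gives $u\in L_t^{8/3}L_x^4$ and $f(u)\in N$. Thus $e^{-it\Delta}u(t)$ converges in $H^1$.
\end{proof}

\section{Precluding a return to the ground state}\label{S:return}

\begin{lemma}[Persistence of radiation]\label{L:radiation}
Let $v$ solve \eqref{NLSmu} with $\mu\le1$. At any time $s\ge1$ when $K(v)\le G$ and $\mu A(v)\le4G$, we have, for every Schwartz function $\phi$,
\[
\Big|\frac d{ds}\big(v(s),e^{is\Delta}\phi\big)_{\dot H^1}\Big|\le C_\phi\,s^{-3/2}.
\]
The constant depends only on $\phi$.
\end{lemma}

\begin{proof}
Let $v_l=P_{\le1}v$. Write the right side of \eqref{NLSmu} as $f_1+f_2$, where
\[
f_1=|v_l|^4v_l-|v|^4v,\qquad f_2=\mu|v|^2v-|v_l|^4v_l.
\]
By H\"older, Sobolev and Bernstein,
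\[
\|f_1\|_1\lesssim\|P_{>1}v\|_3\|v\|_6^4\lesssim1,\qquad\|\nabla f_2\|_1\lesssim\big(\mu\|v\|_4^2+\|v_l\|_8^4\big)\|\nabla v\|_2\lesssim1.
\]
The derivative is bounded by $\|f_1\|_1\|e^{is\Delta}\Delta\phi\|_\infty+\|\nabla f_2\|_1\|e^{is\Delta}\nabla\phi\|_\infty$. The dispersive estimate finishes the proof.
\end{proof}

\begin{proposition}[One pass, $\delta<0$]\label{P:down}
The following holds for every sufficiently small $\delta_1>0$. If $u_0\in\EE$ and $\eps\le\delta_1^2$, then there are no times $t_0<t_1<t_2$ with $|\delta(t_0)|,|\delta(t_2)|\le\delta_1$ and $\delta(t_1)\le-\delta_0$.
\end{proposition}

\begin{proof}
Suppose that the statement fails along a sequence $\delta_1=\nu_n\to0$, with solutions $u_n$ and times $t_0^n<t_1^n<t_2^n$. We may assume that $\delta=-\nu_n$ at $t_0^n$ and $t_2^n$, that $\delta\le-\nu_n$ in between, and that $t_1^n$ is the first time after $t_0^n$ with $\delta=-\delta_0$.

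\textbf{Step 1: rescaling.} The interval $[t_0^n,t_1^n]$ is hyperbolic. Let $\lambda_n$ be the scale at time $t_1^n$. By Proposition~\ref{P:hyp}(ii) and \eqref{hyp0}, we have $\lambda(t)\sim\lambda_n\gtrsim\nu_n^{-2}$ on this interval. Since $|\alpha'|\lesssim\lambda_n^2|\alpha|$, and $|\alpha|$ grows from size $\nu_n$ to size $\delta_0$, we also have
\[
\lambda_n^2(t_1^n-t_0^n)\to\infty.
\]
Rescale $u_n$ using the modulation parameters at time $t_1^n$. This gives solutions $v_n$ to \eqref{NLSmu} with $\mu_n=\lambda_n^{-1}\to0$ and
\[
\|v_n(0)-W\|_{\dot H^1}\lesssim\delta_0,\qquad K(v_n(0))=G-\delta_0,\qquad E^c(v_n(0))\le E^c(W)+\nu_n^2.
\]
For any fixed $\tau$ and large $n$, the function $v_n(s)$ is close to a ground state of scale $\sim1$ for all $s\in[-\tau,0]$. By H\"older's inequality on a ball,
\begin{equation}\label{long}
\|v_n\|_{L^{10}_{t,x}([-\tau,0])}\gtrsim\tau^{1/10}.
\end{equation}

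\textbf{Step 2: the limit.} Let $w_n$ solve \eqref{QNLS} with $w_n(0)=v_n(0)$. The $L^{10}_{t,x}$-norms of $w_n$ over negative times tend to infinity. Indeed, if they were bounded along a subsequence, then \eqref{approx} would contradict \eqref{long} for large $\tau$.

We may therefore apply Lemma~\ref{L:cc}(ii). Since $(v_n(0),W)_{\dot H^1}\ge G/2$, the scales and centers of the symmetries $\TT_n$ stay in a compact set. Passing to a subsequence and absorbing their limit into $w$, we get $v_n(0)\to w(0)$ in $\dot H^1$. Here $K(w(s))<G$ for all $s$, and $e^{-is\Delta}w(s)\to w_+$ in $\dot H^1$ as $s\to\infty$. We have $w_+\neq0$, because $E^c(w)>0$.

By \eqref{approx}, $v_n\to w$ in $C([0,\tau];\dot H^1)$ for every $\tau$. At the return times $s_n=\lambda_n^2(t_2^n-t_1^n)$ we have $K(v_n(s_n))\to G$. It follows that $s_n\to\infty$.

\textbf{Step 3: the contradiction.} Choose a Schwartz function $\phi$ with $(w_+,\phi)_{\dot H^1}=1$. By \eqref{pos}, Lemma~\ref{L:radiation} applies to $v_n$ on $[1,s_n]$. For each $\tau\ge1$,
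\[
\liminf_{n\to\infty}\big(v_n(s_n),e^{is_n\Delta}\phi\big)_{\dot H^1}\ge\big(w(\tau),e^{i\tau\Delta}\phi\big)_{\dot H^1}-2C_\phi\tau^{-1/2}.
\]
The right side tends to $1$ as $\tau\to\infty$.

On the other hand, $\dist_{\dot H^1}(v_n(s_n),\WW)\to0$ by Lemma~\ref{L:dec}. For every $W_*\in\WW$, the equation $-\Delta W_*=|W_*|^4W_*$ gives
\[
\big|\big(W_*,e^{is_n\Delta}\phi\big)_{\dot H^1}\big|\le\|W\|_6^5\,\|e^{is_n\Delta}\phi\|_6\to0.
\]
So $(v_n(s_n),e^{is_n\Delta}\phi)_{\dot H^1}\to0$, a contradiction.
\end{proof}

\section{Classification of the dynamics}\label{S:proofs}
Fix $\delta_1\in(0,\delta_0)$ for which Propositions~\ref{P:up} and~\ref{P:down} hold, and put $\delta_*=\delta_1$. Take $\eps_*\le\min\{\delta_1^2,\eps_{\delta_1/2}\}$.

\begin{proof}[Proof of Theorem~\ref{T:above}]
Suppose first that $|\delta(t)|>\delta_1$ for all $t$ near $T_+$. If $\delta$ is negative there, Proposition~\ref{P:gap} gives (S). If it is positive, Proposition~\ref{P:blow} gives (B).

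Otherwise $|\delta|\le\delta_1$ along a sequence of times tending to $T_+$. By Proposition~\ref{P:down}, $\delta>-\delta_0$ near $T_+$. If $\delta>\delta_0$ along a sequence tending to $T_+$, then $u$ is not radial, by Proposition~\ref{P:up}, and (B) holds.

In the remaining case, $|\delta|\le\delta_0$ near $T_+$. By Proposition~\ref{P:hyp}(iii), the times at which $|\delta|<\sqrt\eps$ accumulate at $T_+$. In particular, $\eps>0$. Near $T_+$, each component of $\{|\delta|>\sqrt\eps\}$ is then a hyperbolic interval with $|\delta|=\sqrt\eps$ at both ends. By Proposition~\ref{P:hyp}(ii), $|\delta|\le2C_1\sqrt\eps$ near $T_+$. Now \eqref{dec} gives (T).

Finally, (T) implies $|\delta|\lesssim\sqrt{\eps_*}$ near $T_+$. After decreasing $\eps_*$, the three cases are therefore mutually exclusive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:thr}]
Here $\eps=0$. Thus (T) is impossible, and $\delta(t)$ keeps a strict sign. If $\delta(u_0)<0$, then (S) holds in both directions. With the spacetime bound in Proposition~\ref{P:gap}, this gives (i). If $\delta(u_0)>0$, then (B) holds in both directions, which gives (ii) for radial data. The other statements are Propositions~\ref{P:var} and~\ref{P:grow}.
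\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nine}]
By \cite[Section 5]{DM}, there are $e_0>0$ and nonzero radial Schwartz functions $\YY_\pm$, with $\YY_-=\overline{\YY_+}$, such that $e^{\pm e_0t}\YY_\pm$ solve the linearization of \eqref{QNLS} at $W$. The form $Q$ is conserved by this linear flow, so $Q(\YY_\pm)=0$. If $(\YY_\pm,W)_{\dot H^1}$ vanished, then \eqref{coer} would place $\YY_\pm$ in $\mathcal N$, which consists of static solutions. We may thus normalize $(\YY_\pm,W)_{\dot H^1}=1$.

For $b=(b_+,b_-)\in[-1,1]^2$ and $\nu>0$, let $w$ solve \eqref{QNLS} with data $W+\nu(b_+\YY_++b_-\YY_-)$. Then $E^c(w)\le E^c(W)+C\nu^2$. For fixed $\tau$ and small $\nu$, Lemma~\ref{L:stab} gives
\[
w(s)=W+\nu\big(b_+e^{e_0s}\YY_++b_-e^{-e_0s}\YY_-\big)+O_\tau(\nu^2)\qtq{in $\dot H^1$, for}|s|\le\tau.
\]
Let $u$ solve \eqref{NLS} with $u_0=\TT_{0,\lambda,0}[\chi(\cdot/R)w(0)]$, where $\chi$ is a standard radial cutoff. Take $R$ and $\lambda$ large in terms of $\tau$ and $\nu$, uniformly in $b$. Then $\eps(u_0)\lesssim\nu^2$, and \eqref{approx} gives
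\[
\delta(\lambda^{-2}s)=2\nu\big(b_+e^{e_0s}+b_-e^{-e_0s}\big)+O_\tau(\nu^2)\qtq{for}|s|\le\tau.
\]
In particular, $\sigma:=\max\{|\delta(0)|,\sqrt{\eps(u_0)}\}\le C\nu$, with $C$ absolute. Choose $\tau$ large and then $\nu$ small. We can arrange that $\eps(u_0)\le\eps$, that $4C_1\sigma<\delta_1$, that $|\delta(t)|\le\delta_1/2$ for $|t|\le\tau\lambda^{-2}$, and that
\begin{equation}\label{edge}
b_\pm\,\delta(\pm\tau\lambda^{-2})>2C_1\sigma\qtq{whenever}|b_\pm|=1.
\end{equation}

Let $\mathcal S_\pm$ be the set of $b$ such that $\delta(t)<-\delta_1/2$ for some $t$ with $\pm t>0$. Define $\mathcal B_\pm$ in the same way, using $\delta(t)>\delta_1/2$. These sets are relatively open, by continuous dependence.

Suppose that $|\delta|$ reaches $\delta_1/2$ at some first positive time. By Corollary~\ref{C:eject}, it goes on to reach $\delta_0$ with no change of sign. By Propositions~\ref{P:up} and~\ref{P:down}, it stays above $\delta_1$ from then on. Hence $\mathcal S_+$ and $\mathcal B_+$ are disjoint. The forward behavior is (S) on $\mathcal S_+$, (B) on $\mathcal B_+$, and (T) elsewhere. The same holds backward in time. By \eqref{edge} and Corollary~\ref{C:eject},
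\[
\{b_\pm=-1\}\subset\mathcal S_\pm\qtq{and}\{b_\pm=1\}\subset\mathcal B_\pm.
\]

Define $h_\pm(b)=\dist(b,\mathcal B_\pm^c)-\dist(b,\mathcal S_\pm^c)$, with complements taken in the square. These functions are continuous, and $h_\pm$ is negative, zero or positive according as (S), (T) or (B) holds in the direction $\pm$. The four corners give four combinations. The intermediate value theorem on the four edges gives four more. The Poincar\'e--Miranda theorem gives a common zero of $h_+$ and $h_-$, which is the ninth.
\end{proof}

\end{document}
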